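\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\textnormal{D}}
\newcommand{\BB}{B_{\infty,1}^0}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[The critical Euler-Boussinesq system by characteristics]
{Global well-posedness for the critical Euler-Boussinesq system by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global well-posedness theorem of Hmidi, Keraani and Rousset for the two-dimensional Euler-Boussinesq system with critical thermal diffusion, in the original function spaces. The a priori estimates come from one identity, obtained by following the harmonic extension of the temperature along characteristics.
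\end{abstract}

\maketitle

\section{Introduction}

A planar incompressible fluid driven by buoyancy is commonly described by a Boussinesq system
\begin{equation*}
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v+\nabla\Pi=\theta e_2+\nu\Delta v\\
\partial_t\theta+v\cdot\nabla\theta+\kappa|\DD|^\beta\theta=0\\
\dv v=0.
\end{array}\right.
\end{equation*}
The unknowns are the velocity $v=(v^1,v^2)$, the pressure $\Pi$ and the temperature $\theta$, all defined on $\RR_+\times\RR^2$. We have set $e_2=(0,1)$, and $|\DD|^\beta$ is the Fourier multiplier with symbol $|\xi|^\beta$.

When $\nu,\kappa>0$ and $\beta=2$, the Cauchy problem can be treated like the two-dimensional Navier-Stokes equation. When $\nu=0$, the vorticity $\omega=\partial_1v^2-\partial_2v^1$ obeys
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega=\partial_1\theta,
\end{equation}
and only the thermal diffusion can make up for the derivative on the right. For $\kappa>0$ and $\beta=2$, global well-posedness is due to Chae \cite{Chae}, and rougher data were treated in \cite{HK,DP}. Hmidi and Zerguine \cite{HZ} reached the range $1<\beta<2$. At $\beta=1$ the diffusion gives back one derivative and no more. This is the critical system
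\begin{equation}\label{Bouss}
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v+\nabla\Pi=\theta e_2\\
\partial_t\theta+v\cdot\nabla\theta+|\DD|\theta=0\\
\dv v=0\\
v_{|t=0}=v^0,\quad\theta_{|t=0}=\theta^0.
\end{array}\right.
\end{equation}

It was solved by Hmidi, Keraani and Rousset \cite{HKR} by means of the unknown $\omega+\mathcal R\theta$, where $\mathcal R=\partial_1/|\DD|$. Their proof rests on paraproduct estimates for the commutators of $v\cdot\nabla$ with $\mathcal R$ and with the dyadic blocks, on the generalized Bernstein inequality of \cite{CMZ}, and on a logarithmic Besov estimate for transport-diffusion equations. Later Ye \cite{Ye1} proved global regularity without this unknown. He combined an energy inequality involving $\|\omega\|_{L^2\cap L^3}$ and $\|\nabla\theta\|_{L^2}$ with the differentiability theory of drift-diffusion equations, for which see \cite{Sil,XY}. These norms need not be finite for the data of \cite{HKR}. In \cite{Ye2}, which deals with a B\'enard variant and data of finite energy, the $L^p$ bound on the Riesz commutator is deduced from an endpoint fractional Leibniz rule of Li \cite{Li}, while paraproducts and the inequality of \cite{CMZ} are still used. An account of recent work on related systems is given in \cite{LWXY}.

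Our purpose is to give an elementary proof of the full result of \cite{HKR}, which reads as follows. The spaces are defined in Section \ref{prelim}.

\begin{theo}\label{main}
Let $2<p<\infty$. Assume that $v^0\in B_{\infty,1}^1\cap\dot W^{1,p}$ is divergence-free and that $\theta^0\in\BB\cap L^p$. Then \eqref{Bouss} has exactly one global solution such that
$$
v\in L^\infty_{\rm loc}(\RR_+;B_{\infty,1}^1\cap\dot W^{1,p}),\qquad
\theta\in L^\infty_{\rm loc}(\RR_+;\BB\cap L^p)\cap\widetilde L^1_{\rm loc}(\RR_+;B_{p,\infty}^1).
$$
\end{theo}

\begin{rema}
The equations hold in the sense of distributions. As in \cite{HKR}, the pressure is given by $\nabla\Pi=\nabla\Delta^{-1}\dv(\theta e_2-v\cdot\nabla v)$. Thus the first equation means
\begin{equation}\label{proj}
\partial_tv=\PP(\theta e_2-v\cdot\nabla v),
\end{equation}
where $\PP$ is the Leray projector on $L^p$. By Liouville's theorem, this convention only excludes from the pressure a term linear in $x$. Such terms must be excluded for uniqueness, as the example $v=a(t)$, $\Pi=-a'(t)\cdot x$, $\theta=0$ shows.
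\end{rema}

\begin{rema}
We take for granted only the textbook facts listed in Section \ref{prelim} and the local existence of smooth solutions by the energy method. No paraproduct, generalized Bernstein inequality, bilinear multiplier theorem or regularity theorem for drift-diffusion equations is used. Theorem \ref{main} contains no growth rate, and we do not try to optimize one: our $L^p$ bound on the vorticity has one more exponential than that of \cite{HKR}.
\end{rema}

Let us describe the idea. Let $P_z=e^{-z|\DD|}$ be the Poisson semigroup. On the harmonic extension $P_z\theta$, the operator $|\DD|$ acts as $-\partial_z$. The temperature equation therefore becomes a \emph{transport} equation in the half-space $z>0$:
$$
(\partial_t+v\cdot\nabla-\partial_z)\nabla^kP_z\theta=[v\cdot\nabla,\nabla^kP_z]\theta.
$$
Its right-hand side is an explicit average of products of an increment of $v$ and an increment of $\theta$. Its characteristics lie above the particle trajectories $X_t$, which are also the characteristics of \eqref{vort}. Integrating both equations gives
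$$
\omega(t)\circ X_t=\omega^0+\mathcal R(\theta^0-P_t\theta^0)
+\int_0^t\!\!\int_0^{t-s}\big([v\cdot\nabla,\partial_1P_z]\theta\big)(s)\circ X_s\,dz\,ds.
$$
The singular integral now acts only on the initial datum, and the last term can be estimated by putting absolute values inside. We use this formula twice, first in Lebesgue spaces and then in $\BB$. The same computation gives $\nabla\theta\in L^1_{\rm loc}(\RR_+;L^\infty)$, which reduces uniqueness to an $L^p$ estimate.

Several ingredients are borrowed. The term $\mathcal R(\theta^0-P_t\theta^0)$ reflects the cancellation discovered in \cite{HKR}. From that paper we also take the plan of first closing a Lebesgue bound by logarithmic interpolation, and of reaching the Lipschitz bound through Vishik's estimate \cite{Vishik}. Duhamel formulas frozen along a trajectory are a known tool for Schauder estimates \cite{CMP,HWZ}, and Proposition \ref{char} is a formula of this kind. The extension to a half-space is used for drift-diffusion equations in \cite{Sil}. Writing commutators in terms of increments goes back to \cite{DL,CET}. What we add is the observation that the frozen formula, used on all trajectories at once and inserted in \eqref{vort}, yields the whole theorem.

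Section \ref{prelim} fixes the notation. The commutator is computed in Section \ref{poisson}, and the temperature equation is integrated in Section \ref{TD}. Theorem \ref{main} is proved in Section \ref{proofmain}. The appendix recalls the short proof of Vishik's estimate.

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations}
All function spaces are over $\RR^2$.

$\bullet$ $A\lesssim B$ means $A\le CB$, where $C$ depends at most on the Lebesgue exponents and on the number of derivatives involved.

$\bullet$ We write $\delta_yf=f(\cdot-y)-f$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $[A,B]=AB-BA$.

$\bullet$ $L^a_TE$ stands for $L^a([0,T];E)$, and $f\in\dot W^{1,p}$ means $\nabla f\in L^p$.

$\bullet$ We set $H^\infty=\bigcap_mH^m$. A function of $(t,x)$ is called \emph{smooth} on $[0,T]$ if it belongs to $C^1([0,T];H^m)$ for all $m$.

\subsection{Functional spaces}
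The facts recalled here can be found in \cite{BCD,Stein}. Let $\Delta_{-1}=\chi(\DD)$ and $\Delta_q=\varphi(2^{-q}\DD)$, $q\ge0$, be the usual dyadic blocks, where $\chi\in\mathcal D(\RR^2)$ and $\varphi\in\mathcal D(\RR^2\setminus\{0\})$, and let $S_n=\sum_{q<n}\Delta_q$. The Besov norms in Theorem \ref{main} are
$$
\|f\|_{B^s_{\infty,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|_{L^\infty},\qquad
\|f\|_{\widetilde L^1_TB^1_{p,\infty}}=\sup_{q\ge-1}2^q\|\Delta_qf\|_{L^1_TL^p}.
$$
Bernstein's inequality states that $\|\nabla^k\Delta_qf\|_{L^a}\lesssim2^{qk}\|\Delta_qf\|_{L^a}$ for $1\le a\le\infty$, and that the reverse inequality holds when $q\ge0$. For $0<\alpha<1$, the H\"older norm
$$
\|f\|_{C^\alpha}=\|f\|_{L^\infty}+\sup_{y\ne0}|y|^{-\alpha}\|\delta_yf\|_{L^\infty}
$$
is equivalent to $\sup_q2^{q\alpha}\|\Delta_qf\|_{L^\infty}$. In particular $C^\alpha\hookrightarrow\BB\hookrightarrow L^\infty$.

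Let $2<r<\infty$. Then $W^{1,r}\hookrightarrow L^\infty$ and
\begin{equation}\label{morrey}
\|\delta_yf\|_{L^r}\le|y|\,\|\nabla f\|_{L^r},\qquad
\|\delta_yf\|_{L^\infty}\lesssim|y|^{1-\frac2r}\|\nabla f\|_{L^r}.
\end{equation}
The operators $\mathcal R$ and $\PP$ are bounded on $L^r$. A divergence-free field $v\in H^\infty$ satisfies $\Delta v=\nabla^\perp\omega$, whence
\begin{equation}\label{BS}
\|\nabla v\|_{L^r}\lesssim\|\omega\|_{L^r},\qquad
\|\nabla v\|_{\BB}\lesssim\|\omega\|_{L^r}+\|\omega\|_{\BB}.
\end{equation}
The norm $\|v\|_{B^1_{\infty,1}}$ is equivalent to $\|v\|_{L^\infty}+\|\nabla v\|_{\BB}$.

The next lemma is Vishik's estimate \cite{Vishik}, and it is proved in the appendix. The factor $\eta$ will only serve to truncate the initial data.

\begin{lemm}\label{vishik}
Let $\psi$ be a measure-preserving diffeomorphism of $\RR^2$ such that $\psi$ and $\psi^{-1}$ are $L$-Lipschitz, with $L\ge1$. Then
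$$
\|\eta\,(f\circ\psi)\|_{\BB}\lesssim(1+\log L)\,\|\eta\|_{W^{1,\infty}}\|f\|_{\BB}.
$$
\end{lemm}

\section{Poisson kernel and commutators}\label{poisson}

For $z>0$, the operator $P_z$ is the convolution with the probability density
$$
K_z(y)=z^{-2}K(y/z),\qquad K(y)=\tfrac1{2\pi}(1+|y|^2)^{-\frac32}.
$$
Since $|\nabla^kK(y)|\lesssim(1+|y|)^{-3-k}$, scaling gives
\begin{equation}\label{moment}
\int_{\RR^2}|y|^\sigma|\nabla^kK_z(y)|\,dy\le C_k\,z^{\sigma-k}\qquad\text{for }0\le\sigma\le k+\tfrac12,
\end{equation}
where $C_k$ does not depend on $\sigma$. We first record three classical properties of $P_z$.

\begin{prop}\label{P}
Let $k,q\in\NN$ and $1\le a\le\infty$. Then
\begin{enumerate}
\item $\|\nabla^kP_zf\|_{L^a}\lesssim z^{-k}\|f\|_{L^a}$;
\item $\|\Delta_qf\|_{L^a}\lesssim2^{-qk}\|\nabla^kP_{2^{-q}}f\|_{L^a}$;
\item $\int_0^T\|\nabla P_tf\|_{\BB}\,dt\lesssim(1+T)\|f\|_{\BB}$.
\end{enumerate}
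\end{prop}

\begin{proof}
(1) Take $\sigma=0$ in \eqref{moment}.

(2) We have $\nabla^k\Delta_qf=m(2^{-q}\DD)\nabla^kP_{2^{-q}}f$ with $m=e^{|\xi|}\varphi\in\mathcal D(\RR^2)$. Apply the inequalities of Young and Bernstein.

(3) For $q\ge0$, Bernstein's inequality and (1) with $k=0$ and $k=2$ give
$$
\|\nabla P_t\Delta_qf\|_{L^\infty}\lesssim\min(2^q,2^{-q}t^{-2})\,\|\Delta_qf\|_{L^\infty}.
$$
The integral of the minimum over $\RR_+$ equals $2$. The block $\Delta_{-1}$ contributes at most $CT\|\Delta_{-1}f\|_{L^\infty}$.
\end{proof}

The following lemma is our only commutator estimate. As usual, $v\cdot\nabla\theta$ means $\dv(v\theta)$ when $\theta$ is not differentiable.

\begin{lemm}\label{comm}
Let $v\in W^{1,\infty}$ be divergence-free and let $\theta\in L^a$ for some $a\in[1,\infty]$. For $k\in\NN$ and $z>0$,
\begin{equation}\label{commid}
[v\cdot\nabla,\nabla^kP_z]\theta=-\sum_{j=1}^2\int_{\RR^2}\partial_j\nabla^kK_z(y)\;\delta_yv^j\,\delta_y\theta\,dy.
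\end{equation}
Consequently, if $E$ is a Lebesgue or H\"older space and $0\le\sigma\le k+\frac32$, then
$$
\big\|[v\cdot\nabla,\nabla^kP_z]\theta\big\|_E\le C_{k+1}\,z^{\sigma-k-1}\sup_{y\neq0}\frac{\|\delta_yv\,\delta_y\theta\|_E}{|y|^\sigma}.
$$
\end{lemm}

\begin{proof}
If $h$ is a component of $\nabla^kK_z$, then
$$
\big(v\cdot\nabla(h\star\theta)-h\star\dv(v\theta)\big)(x)=-\int\nabla h(y)\cdot\delta_yv(x)\;\theta(x-y)\,dy.
$$
Since $\int\nabla h(y)\cdot\delta_yv\,dy=h\star\dv v=0$, we may subtract $\theta(x)$ from $\theta(x-y)$. This is \eqref{commid}. The estimate follows from Minkowski's inequality and \eqref{moment}.
\end{proof}

\section{Transport-diffusion equation}\label{TD}

We begin with the usual $L^r$ estimate \cite{CC}. For uniqueness we need it for weak solutions, so we include the regularization argument of \cite{DL}.

\begin{prop}\label{Lr}
Let $v\in L^\infty_TW^{1,\infty}$ be divergence-free, $\kappa\ge0$ and $2\le r<\infty$. If $g\in L^\infty_TL^r$ solves $\partial_tg+v\cdot\nabla g+\kappa|\DD|g=f$ with $f\in L^1_TL^r$, then
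$$
\|g(t)\|_{L^r}\le\|g(0)\|_{L^r}+\|f\|_{L^1_tL^r}.
$$
\end{prop}

\begin{proof}
The function $g_z=P_zg$ solves the same equation with right-hand side $P_zf+[v\cdot\nabla,P_z]g$, and now every term is in $L^1_TL^r$. Multiply by $|g_z|^{r-2}g_z$ and integrate in space. The transport term vanishes. The diffusion term equals $-\frac\kappa r\partial_z\|P_zg\|_{L^r}^r$, which is nonnegative because $P_z$ is a contraction semigroup. Hence
$$
\|P_zg(t)\|_{L^r}\le\|g(0)\|_{L^r}+\|f\|_{L^1_tL^r}+\big\|[v\cdot\nabla,P_z]g\big\|_{L^1_tL^r}.
$$
By \eqref{commid}, the last term is at most
$$
\|\nabla v\|_{L^\infty_TL^\infty}\int_0^T\!\!\int_{\RR^2}|y|\,|\nabla K(y)|\,\|\delta_{zy}g(s)\|_{L^r}\,dy\,ds,
$$
which tends to $0$ with $z$ by dominated convergence.
\end{proof}

In the rest of this section $v$ and $\theta$ are smooth on $[0,T]$ and satisfy
$$
\partial_t\theta+v\cdot\nabla\theta+|\DD|\theta=0,\qquad\dv v=0,\qquad\theta_{|t=0}=\theta^0.
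$$
Proposition \ref{Lr} and the limit $r\to\infty$ give
\begin{equation}\label{max}
\|\theta(t)\|_{L^r}\le\|\theta^0\|_{L^r}\qquad\text{for }2\le r\le\infty.
\end{equation}
Let $X_t$ be the flow of $v$, defined by $\partial_tX_t=v(t)\circ X_t$ and $X_0={\rm Id}$. It preserves the Lebesgue measure, so composition with $X_t$ preserves every Lebesgue norm. We set
$$
F_k(s,z)=[v(s)\cdot\nabla,\nabla^kP_z]\theta(s).
$$

\begin{prop}\label{char}
For $k\in\NN$, $z\ge0$ and $t\in[0,T]$,
\begin{equation}\label{key}
\big(\nabla^kP_z\theta(t)\big)\circ X_t=\nabla^kP_{z+t}\theta^0+\int_0^tF_k(s,z+t-s)\circ X_s\,ds.
\end{equation}
\end{prop}

\begin{proof}
Since $\partial_zP_z=-|\DD|P_z$, the function $U(s,x,z)=\nabla^kP_z\theta(s,x)$ satisfies $(\partial_s+v\cdot\nabla-\partial_z)U=F_k$. Integrate along the curve $s\mapsto(s,X_s(x),z+t-s)$.
\end{proof}

Two smoothing effects follow at once. The second is a form of the smoothing estimate of \cite{HKR}.

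\begin{prop}\label{smooth}
Let $2<r<\infty$, $\alpha=1-\frac2r$ and $\Omega(t)=e+\|\nabla v\|_{L^\infty_tL^r}$. Then, for $0<t\le T$,
\begin{align}
\|\theta(t)\|_{C^\alpha}&\lesssim\|\theta^0\|_{L^\infty}\big(t^{-\alpha}+\Omega(t)\big),\label{holder}\\
\|\theta\|_{\widetilde L^1_TB^1_{r,\infty}}&\lesssim(1+T)\|\theta^0\|_{L^r}+T\|\theta^0\|_{L^\infty}\Omega(T).\label{gain}
\end{align}
\end{prop}

\begin{proof}
In both estimates the block $\Delta_{-1}\theta$ is controlled by \eqref{max}. Put $M=\|\theta^0\|_{L^\infty}$. By \eqref{morrey} and \eqref{max}, at any time $s\le t$ we have
$$
\|\delta_yv\,\delta_y\theta\|_{L^\infty}\lesssim M\Omega(t)|y|^\alpha,\qquad
\|\delta_yv\,\delta_y\theta\|_{L^r}\lesssim M\Omega(t)|y|.
$$
Lemma \ref{comm} turns these bounds into
$$
\|F_1(s,z)\|_{L^\infty}\lesssim M\Omega(t)z^{\alpha-2},\qquad
\|F_2(s,z)\|_{L^r}\lesssim M\Omega(t)z^{-2}.
$$
By \eqref{key} and Proposition \ref{P}-(1), it follows that
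\begin{align*}
\|\nabla P_z\theta(t)\|_{L^\infty}&\lesssim M(z+t)^{-1}+M\Omega(t)z^{\alpha-1}\le Mz^{\alpha-1}\big(t^{-\alpha}+\Omega(t)\big),\\
\|\nabla^2P_z\theta(t)\|_{L^r}&\lesssim\|\theta^0\|_{L^r}(z+t)^{-2}+M\Omega(t)z^{-1}.
\end{align*}
Integrate the second line over $t\in[0,T]$. Then take $z=2^{-q}$ in both lines and apply Proposition \ref{P}-(2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We establish the a priori estimates, then a uniqueness statement, and finally we construct the solution.

\subsection{A priori estimates}
Let $(v,\theta)$ be a smooth solution of \eqref{Bouss} on $[0,T]$. We denote by $C_0$ any constant that depends only on $p$ and on upper bounds for $T$ and for
\begin{equation}\label{data}
\|v^0\|_{B^1_{\infty,1}}+\|\nabla v^0\|_{L^p}+\|\theta^0\|_{\BB}+\|\theta^0\|_{L^p}.
\end{equation}
By \eqref{vort}, $\omega(t)\circ X_t=\omega^0+\int_0^t(\partial_1\theta(\tau))\circ X_\tau\,d\tau$. We insert \eqref{key} with $k=1$ and $z=0$. Writing $F$ for the first component of $F_1$, we obtain
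\begin{equation}\label{omega}
\omega(t)\circ X_t=\omega^0+\int_0^t\partial_1P_\tau\theta^0\,d\tau+\int_0^t\!\!\int_0^{t-s}F(s,z)\circ X_s\,dz\,ds.
\end{equation}

\begin{prop}\label{step1}
For $r=p$ and for $r=\max(p,8)$ we have $\|\nabla v\|_{L^\infty_TL^r}\le C_0$. Moreover,
$$
\|v\|_{L^\infty_TL^\infty}+\|\theta\|_{L^\infty_TL^p}+\|\theta\|_{\widetilde L^1_TB^1_{p,\infty}}\le C_0.
$$
\end{prop}

\begin{proof}
The quantity \eqref{data} controls $\omega^0$ and $\theta^0$ in $L^p\cap L^\infty$, hence in $L^r$. The first two terms on the right of \eqref{omega} add up to $\omega^0+\mathcal R(\theta^0-P_t\theta^0)$, whose $L^r$ norm is therefore at most $C_0$.

To estimate the third term, let $\alpha$ and $\Omega$ be as in Proposition \ref{smooth}. Fix $s\in\,]0,T]$ and put
$$
H=s^{-\alpha}+\Omega(s)\ge e,\qquad\varepsilon=1/\log H\in\,]0,1].
$$
By \eqref{max} and \eqref{holder},
$$
\|\delta_y\theta(s)\|_{L^\infty}\le C_0\min(1,H|y|^\alpha)\le C_0(H|y|^\alpha)^\varepsilon=C_0\,e\,|y|^{\alpha\varepsilon}.
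$$
Hence $\|\delta_yv\,\delta_y\theta\|_{L^r}\le C_0\Omega(s)|y|^{1+\alpha\varepsilon}$ at time $s$. Lemma \ref{comm}, whose constant does not depend on $\sigma$, gives
$$
\int_0^T\|F(s,z)\|_{L^r}\,dz\le C_0\Omega(s)\int_0^Tz^{\alpha\varepsilon-1}\,dz\le C_0\Omega(s)\log H.
$$
Since $\Omega\ge e$, we have $\log H\le s^{-\alpha}+\log\Omega(s)\le(1+s^{-\alpha})\log\Omega(s)$. Taking the $L^r$ norm in \eqref{omega} and using \eqref{BS}, we find
$$
\Omega(t)\le Y(t):=C_0+C_0\int_0^t(1+s^{-\alpha})\,\Omega(s)\log\Omega(s)\,ds.
$$
Thus $(\log\log Y)'\le C_0(1+t^{-\alpha})$. As $\alpha<1$, this proves that $\Omega(T)\le C_0$.

The bounds on $\theta$ now follow from \eqref{max} and \eqref{gain} with $r=p$. Finally, \eqref{proj} and the bound on $\|\nabla v\|_{L^p}$ give
$$
\|v(t)-v^0\|_{L^\infty}\lesssim\|v(t)-v^0\|_{W^{1,p}}\le C_0+C_0\int_0^t\|v(s)\|_{L^\infty}\,ds,
$$
and Gronwall's lemma bounds $\|v(t)\|_{L^\infty}$.
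\end{proof}

With $r\ge8$, the H\"older exponents of $v$ and $\theta$ add up to more than $1$. This allows us to pass directly to the Lipschitz bound.

\begin{prop}\label{step2}
We have
$$
\|v\|_{L^\infty_TB^1_{\infty,1}}+\|\theta\|_{L^\infty_T\BB}+\|\nabla\theta\|_{L^1_TL^\infty}\le C_0.
$$
\end{prop}

\begin{proof}
Take $r=\max(p,8)$, so that $\frac34\le\alpha<1$. By Proposition \ref{step1}, \eqref{morrey} and \eqref{holder},
$$
\|v(s)\|_{C^{3/4}}\le C_0,\qquad\|\theta(s)\|_{C^{3/4}}\le C_0s^{-\alpha}.
$$
Every $f\in C^{3/4}$ satisfies
$$
\|\delta_yf\|_{L^\infty}\le|y|^{\frac34}\|f\|_{C^{3/4}},\qquad
\|\delta_yf\|_{C^{1/4}}\le4|y|^{\frac12}\|f\|_{C^{3/4}}.
$$
Indeed, if $\|f\|_{C^{3/4}}=1$, then $|\delta_yf|\le\min(2,|y|^{3/4})$ and $|\delta_h\delta_yf|\le2\min(|h|,|y|)^{3/4}$. The product rule $\|fg\|_{C^{1/4}}\le\|f\|_{L^\infty}\|g\|_{C^{1/4}}+\|f\|_{C^{1/4}}\|g\|_{L^\infty}$ then gives $\|\delta_yv\,\delta_y\theta\|_{C^{1/4}}\le C_0s^{-\alpha}|y|^{5/4}$ at time $s$. By Lemma \ref{comm},
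\begin{equation}\label{FB}
\|F_k(s,z)\|_{\BB}\lesssim\|F_k(s,z)\|_{C^{1/4}}\le C_0\,s^{-\alpha}z^{\frac14-k},\qquad k=0,1.
\end{equation}
The right-hand side is integrable over $(s,z)\in[0,T]^2$. In particular, \eqref{key} with $k=1$, $z=0$ and Proposition \ref{P}-(3) show that $\|\nabla\theta\|_{L^1_TL^\infty}\le C_0$.

Let $V(t)=\|\nabla v\|_{L^1_tL^\infty}$. For $0\le s\le t$, the map $X_s\circ X_t^{-1}$ and its inverse preserve the measure and are $e^{V(t)}$-Lipschitz. We compose \eqref{omega} with $X_t^{-1}$ and apply Lemma \ref{vishik} with $\eta=1$. This bounds $\|\omega(t)\|_{\BB}$ by
$$
C\big(1+V(t)\big)\Big(\|\omega^0\|_{\BB}+\int_0^T\|\nabla P_\tau\theta^0\|_{\BB}\,d\tau+\int_0^T\!\!\int_0^T\|F(s,z)\|_{\BB}\,dz\,ds\Big).
$$
The last factor is at most $C_0$, by Proposition \ref{P}-(3) and \eqref{FB}. Therefore, by \eqref{BS} and Proposition \ref{step1},
$$
V'(t)\lesssim\|\nabla v(t)\|_{\BB}\le C_0\big(1+V(t)\big).
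$$
Gronwall's lemma gives $V(T)\le C_0$, and then $\|v(t)\|_{B^1_{\infty,1}}\le C_0$. In the same way, \eqref{key} with $k=0$ and $z=0$, composed with $X_t^{-1}$, yields
\[
\|\theta(t)\|_{\BB}\lesssim\big(1+V(t)\big)\Big(\|\theta^0\|_{\BB}+\int_0^t\|F_0(s,t-s)\|_{\BB}\,ds\Big)\le C_0.\qedhere
\]
\end{proof}

\subsection{Uniqueness}
The solution constructed in the next subsection satisfies $\nabla\theta\in L^1_{\rm loc}(\RR_+;L^\infty)$. By the following proposition, every solution in the class of Theorem \ref{main} with the same data coincides with it.

\begin{prop}
Let $(v_1,\theta_1)$ and $(v_2,\theta_2)$ solve \eqref{Bouss} with the same data. Assume that $v_i\in L^\infty_T(W^{1,\infty}\cap\dot W^{1,p})$ and $\theta_i\in L^\infty_TL^p$ for $i=1,2$, and that $\nabla\theta_1\in L^1_TL^\infty$. Then the two solutions are equal on $[0,T]$.
\end{prop}

\begin{proof}
Put $u=v_2-v_1$ and $\vartheta=\theta_2-\theta_1$. By \eqref{proj} we have $\partial_tu\in L^\infty_TL^p$. Since $u(0)=0$, also $u\in L^\infty_TL^p$. The field $v_2\cdot\nabla u-u\cdot\nabla v_2$ belongs to $L^p$ and is divergence-free, so $\PP$ leaves it unchanged. Hence
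\begin{align*}
\partial_tu+v_2\cdot\nabla u&=u\cdot\nabla v_2+\PP\big(\vartheta e_2-u\cdot\nabla(v_1+v_2)\big),\\
\partial_t\vartheta+v_2\cdot\nabla\vartheta+|\DD|\vartheta&=-u\cdot\nabla\theta_1.
\end{align*}
By Proposition \ref{Lr}, the function $N=\|u\|_{L^p}+\|\vartheta\|_{L^p}$ satisfies
$$
N(t)\lesssim\int_0^t\big(1+\|\nabla v_1\|_{L^\infty}+\|\nabla v_2\|_{L^\infty}+\|\nabla\theta_1\|_{L^\infty}\big)N(s)\,ds.
$$
Gronwall's lemma gives $N=0$.
\end{proof}

\subsection{Existence}
Suppose first that the data belong to $H^\infty$. The classical energy method (\cite[Chapter 3]{MB}, \cite{CN}) gives a smooth solution on a maximal interval $[0,T^*[$, and $T^*$ can be finite only if
$$
\int_0^{T^*}\big(\|\nabla v\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\,dt=\infty.
$$
The diffusion plays no role here. Since $|\DD|$ is nonnegative and commutes with derivatives and mollifiers, it can be dropped from the energy inequality on which the method rests, namely
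$$
\frac d{dt}\|(v,\theta)\|_{H^m}\lesssim\big(1+\|\nabla v\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\|(v,\theta)\|_{H^m},\qquad m\ge3.
$$
By Proposition \ref{step2}, $T^*=\infty$.

Now let $(v^0,\theta^0)$ be as in Theorem \ref{main}. Write $v^0=\nabla^\perp\Psi$ with $\Psi(0)=0$, so that $|\Psi(x)|\le|x|\,\|v^0\|_{L^\infty}$. Choose $\eta\in\mathcal D(\RR^2)$ equal to $1$ near the origin, put $\eta_n=\eta(\cdot/n)$, and define
$$
v_n^0=S_n\nabla^\perp(\eta_n\Psi),\qquad\theta_n^0=S_n(\eta_n\theta^0).
$$
These data belong to $H^\infty$ and converge to $(v^0,\theta^0)$ as distributions, and $\dv v_n^0=0$. The fields $\nabla^\perp(\eta_n\Psi)$ are uniformly bounded. The difference $\nabla\nabla^\perp(\eta_n\Psi)-\eta_n\nabla v^0$ is a sum of terms of the form $\partial\eta_n\,\partial\Psi$ and $\Psi\,\partial^2\eta_n$. It is thus $O(n^{-1})$ in $W^{1,\infty}$ and $O(n^{\frac2p-1})$ in $L^p$. By Lemma \ref{vishik} with $\psi={\rm Id}$, the functions $\eta_n\nabla v^0$ and $\eta_n\theta^0$ are bounded in $\BB\cap L^p$. It follows that the norms \eqref{data} of $(v_n^0,\theta_n^0)$ are bounded. The corresponding global smooth solutions $(v_n,\theta_n)$ therefore satisfy Propositions \ref{step1} and \ref{step2} uniformly in $n$, for every $T$.

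By the equations, $\partial_tv_n$ is bounded in $L^\infty_TL^p$ and $\partial_t\theta_n$ is bounded in $L^\infty_TW^{-1,p}$. Ascoli's theorem gives a subsequence along which $v_n\to v$ locally uniformly on $\RR_+\times\RR^2$ and $\theta_n(t)\rightharpoonup\theta(t)$ weakly in $L^p$ for every $t$. At each time, $v_n\theta_n$ and $v_n\cdot\nabla v_n$ then converge weakly in $L^p$ to $v\theta$ and $v\cdot\nabla v$, with bounds that are uniform on $[0,T]$. We can thus pass to the limit in the time-integrated forms of \eqref{proj} and of the temperature equation. Hence $(v,\theta)$ solves \eqref{Bouss} with data $(v^0,\theta^0)$.

By weak lower semicontinuity of the Lebesgue norms and Fatou's lemma, $(v,\theta)$ inherits all the bounds of Propositions \ref{step1} and \ref{step2}. It belongs to the required class and satisfies $\nabla\theta\in L^1_{\rm loc}(\RR_+;L^\infty)$. Theorem \ref{main} is proved. \qed

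\section*{Appendix: proof of Lemma \ref{vishik}}

The argument is that of \cite{Vishik}. We may assume that $\|\eta\|_{W^{1,\infty}}\le1$. Fix $q\ge-1$ and put $g=\Delta_qf$ and $w=\eta\,(g\circ\psi)$. We claim that
$$
\|\Delta_jw\|_{L^\infty}\lesssim\min\big(1,L2^{-|j-q|}\big)\|g\|_{L^\infty}\qquad\text{for all }j\ge-1.
$$
The bound by $\|g\|_{L^\infty}$ is clear. If $j>q$, Bernstein's inequality gives
$$
\|\Delta_jw\|_{L^\infty}\lesssim2^{-j}\|\nabla w\|_{L^\infty}\lesssim L2^{q-j}\|g\|_{L^\infty}.
$$
If $j<q$, then $q\ge0$, so $g=\dv G$ with $G=\nabla\Delta^{-1}g$ and $\|G\|_{L^\infty}\lesssim2^{-q}\|g\|_{L^\infty}$. Let $h_j$ be the kernel of $\Delta_j$ and $\phi_x=\eta\,h_j(x-\cdot)$. Changing variables and integrating by parts, we get
$$
|\Delta_jw(x)|=\Big|\int(\phi_x\circ\psi^{-1})\dv G\Big|\le L\,\|\nabla\phi_x\|_{L^1}\|G\|_{L^\infty}\lesssim L2^{j-q}\|g\|_{L^\infty}.
$$
This proves the claim. Since $\sum_{n\in\mathbb Z}\min(1,L2^{-|n|})\lesssim1+\log L$, the lemma follows by summing over $j$ and $q$. \qed

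\end{document}
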